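\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\HH}{H}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Lines and Brauer classes on Erd\H{o}s--Straus surfaces]
{Lines and Brauer classes on Erd\H{o}s--Straus surfaces}
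\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bright and Loughran that the
Brauer group does not obstruct the Erd\H{o}s--Straus conjecture. We also
give short proofs of their reciprocity formula and of their description
of the Brauer group.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

\subsection{The Erd\H{o}s--Straus conjecture}

According to a conjecture of Erd\H{o}s and Straus, each integer $n\geq2$
admits positive integers $u_1,u_2,u_3$ with
\begin{equation}\label{eqn:ES}
  \frac4n=\frac1{u_1}+\frac1{u_2}+\frac1{u_3}.
\end{equation}
An account of the problem can be found in \cite{ET13}. Bright and
Loughran \cite{BL20} asked whether a reciprocity law coming from the
Brauer group could rule out such integers for some $n$, and showed that
none does. The purpose of this note is to simplify the proof. The
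theorems below are theirs; what is offered here is a shorter route to
them.

\begin{theorem}[{\cite[Thm.~1.1]{BL20}}]\label{thm:main}
For every $n\geq2$, the solubility of \eqref{eqn:ES} in natural numbers
is not subject to a Brauer--Manin obstruction.
\end{theorem}

Reciprocity does nevertheless constrain the solutions. Write
$(\cdot,\cdot)_p$ for the Hilbert symbol.

\begin{theorem}[{cf.~\cite[Thms.~1.2, 1.5]{BL20}}]\label{thm:Hilbert}
Let $n\in\NN$, and let $\bu\in\ZZ^3$ satisfy \eqref{eqn:ES}. Then
\[
  \prod_{p\mid n}(-u_1/u_3,-u_2/u_3)_p=
  \begin{cases}-1&\text{if }\bu\in\NN^3,\\
  \phantom{-}1&\text{otherwise.}\end{cases}
\]
\end{theorem}

In \cite{BL20} this is stated for odd $n$, and is shown to contain
results of Yamamoto \cite{Yam65} and of Elsholtz and Tao
\cite[Prop.~1.6]{ET13}. We prove it by writing down a point on a conic.
The same point serves at the prime $2$ as at the odd primes.

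\subsection{Geometric interpretation}

Clearing denominators gives the scheme
\[
  \sU_n:\quad 4u_1u_2u_3=n(u_1u_2+u_1u_3+u_2u_3)
  \quad\subset\mathbb{A}^3_\ZZ .
\]
Its generic fibre $U_n$ is a cubic surface with a node at the origin $O$.
Let $U_n(\RR)_+$ be the set of real points with positive coordinates, and
put
\[
  W_n=U_n(\RR)_+\times\prod_p\sU_n(\ZZ_p).
\]
Let $W_n^{\Br}$ consist of those $(P_v)\in W_n$ with
$\sum_v\inv_v\beta(P_v)=0$ for all $\beta\in\Br U_n$. Every natural number
solution gives an element of $W_n^{\Br}$, and Theorem~\ref{thm:main} is by
definition the assertion that $W_n^{\Br}\neq\emptyset$.

The proof in \cite{BL20} starts by computing $\Br U_n$. Our observation
is that one can instead use the fact that Brauer classes are constant on
affine lines. The surface is parametrised by a torus with coordinates
$x,y$, and the subtori $x=1$ and $y=1$ map to lines which are joined to
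$O$ by other lines. A class vanishing at $O$ therefore vanishes on both
subtori, and this forces its pull-back to be $0$ or the quaternion class
$(x,y)$. One explicit adelic point then deals with both possibilities.

With a little more work we recover two further results. Neither is used
in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Thm.~1.6]{BL20}}]\label{thm:Brauer}
The group $\Br U_n/\Br\QQ$ has order $2$. Its generator is given over the
function field by $(-u_1/u_3,-u_2/u_3)$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.8]{BL20}}]\label{thm:BM}
For $n\geq2$ we have $\emptyset\neq W_n^{\Br}\neq W_n$.
\end{theorem}

Here the new ingredient is an explicit conic which is smooth over the
whole of $U_n$, node included. We do not revisit the general theorem on
rational singularities or the non-density theorem of
\cite[Thms.~1.7, 1.9]{BL20}.

\subsection*{Outline of the paper}
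Section~\ref{sec:geometry} contains the geometry and
Section~\ref{sec:BM} the arithmetic. The whole proof of
Theorem~\ref{thm:main} consists of \S\ref{sec:param}, \S\ref{sec:torus}
and \S\ref{sec:main}. The proof of Theorem~\ref{thm:Hilbert}, in
\S\ref{sec:Hilbert}, can be read on its own. The appendix compares the
arguments with earlier work.

\subsection*{Notation}
We put $\Br X=\HH^2_{\text{\'et}}(X,\Gm)$. For a field $K$, a character
$\chi\in\HH^1(K,\QQ/\ZZ)$ and $b\in K^*$, the class of the associated
cyclic algebra is written $(\chi,b)\in\Br K$. It is additive in $\chi$ and
multiplicative in $b$. If $\chi$ is the character of $K(\sqrt a)/K$, it is
the quaternion class $(a,b)=(b,a)$.

\section{Geometry of the surface}\label{sec:geometry}

We use two textbook facts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The Brauer group of a smooth integral variety embeds in
that of its function field \cite[\S3.5]{CTS21}.
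\item\label{B2} Let $K$ be a field of characteristic $0$. Then
$\Br K[t]=\Br K$, and each element of $\Br K[t,t^{-1}]$ is uniquely of the
form $a+(\chi,t)$ with $a\in\Br K$ and $\chi\in\HH^1(K,\QQ/\ZZ)$.
\end{enumerate}
Given \ref{B1}, statement \ref{B2} is immediate from Faddeev's theorem
\cite[\S6.4]{GS06} that a class in $\Br K(t)$ with no residues on
$\mathbb{A}^1_K$ is constant: the character $\chi$ is the residue at
$t=0$, and $a$ is the value at $t=1$.

\subsection{Parametrisation and lines}\label{sec:param}

Inverting the projection from $O$, as in \cite[\S2.3]{BL20}, gives a
morphism from the torus $T=\Spec\QQ[x^{\pm1},y^{\pm1}]$,
\[
  \varphi\colon T\to U_n,\qquad
  \varphi(x,y)=\frac{n(x+y-1)}{4}\Bigl(\frac1x,\frac1y,-1\Bigr).
\]
It is birational, since by \eqref{eqn:ES} each point of $U_n$ with
$u_1u_2u_3\neq0$ satisfies
\begin{equation}\label{eqn:inverse}
  \bu=\varphi(-u_3/u_1,-u_3/u_2).
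\end{equation}

\begin{lemma}\label{lem:lines}
Let $\beta\in\Br U_n$ satisfy $\beta(O)=0$. Then $\varphi^*\beta$ vanishes
on the subtori $x=1$ and $y=1$.
\end{lemma}

\begin{proof}
By \ref{B2}, the class $\beta$ is constant on each line
$\mathbb{A}^1_\QQ\subset U_n$. The coordinate axes are such lines and
contain $O$, so $\beta$ vanishes on them. The subtori map into the lines
\[
  \varphi(1,t)=\tfrac n4(t,1,-t),\qquad \varphi(t,1)=\tfrac n4(1,t,-t).
\]
Each of these meets an axis at $t=0$, so $\beta$ vanishes on them too.
\end{proof}

\subsection{Brauer classes on the torus}\label{sec:torus}

\begin{lemma}\label{lem:torus}
If $\gamma\in\Br T$ vanishes on the subtori $x=1$ and $y=1$, then
$\gamma=0$ or $\gamma=(x,y)$.
\end{lemma}

\begin{proof}
Apply \ref{B2} over $\QQ(y)$ and over $\QQ(x)$. The constant terms vanish
by hypothesis, so in $\Br\QQ(x,y)$ we have
\[
  \gamma=(\chi,x)=(\psi,y),\qquad
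  \chi\in\HH^1(\QQ(y),\QQ/\ZZ),\quad \psi\in\HH^1(\QQ(x),\QQ/\ZZ).
\]
Let $N$ be the order of $\psi$ and adjoin $t$ with $t^N=y$. Over
$\QQ(x,t)$ we get $(\chi,x)=(N\psi,t)=0$. By \ref{B1} and the uniqueness
in \ref{B2}, the character $\chi$ becomes trivial over $\QQ(t)$. Thus the
cyclic extension $F/\QQ(y)$ cut out by $\chi$ lies in $\QQ(t)$.

The only roots of unity in $\QQ(t)$ are $\pm1$. Put $e=[\QQ(t):F]$. Each
conjugate of $t$ over $F$ is $t$ times a root of unity, so the norm of $t$
is $\pm t^e$. Comparing degrees gives $F=\QQ(t^e)=\QQ(y^{1/d})$, where
$d=N/e$. Being normal over $\QQ(y)$, this field contains the $d$th roots
of unity, so $d\leq2$. Hence $\chi$ is trivial or is the character of
$\QQ(\sqrt y)$, and we conclude by \ref{B1}.
\end{proof}

This is all the geometry required for Theorem~\ref{thm:main}, whose proof
is completed in \S\ref{sec:main}.

\subsection{Brauer group of the surface}\label{sec:Br}

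In the coordinates $w_i=1-4u_i/n$, the equation of $U_n$ reads
\begin{equation}\label{eqn:w}
  w_1w_2w_3-w_1-w_2-w_3+2=0.
\end{equation}

\begin{proposition}\label{prop:conic}
There is a class $\alpha\in\Br U_n$ with $\alpha(O)=0$ and
$\varphi^*\alpha=(x,y)$.
\end{proposition}

\begin{proof}
The quadratic form
\[
  q=w_1X^2+w_2Y^2+w_3Z^2-2(XY+XZ+YZ)
\]
has determinant $w_1w_2w_3-w_1-w_2-w_3-2$, which is the constant $-4$ on
$U_n$. So $q=0$ is a smooth conic over $U_n$. It defines a class
$\alpha\in\Br U_n$, whose value at a point over a field is zero exactly
when $q$ is isotropic there.

At $O$ all the $w_i$ equal $1$ and $q(1,1,0)=0$, so $\alpha(O)=0$. At
$\varphi(-1,-1)=\frac{3n}4(1,1,1)$ all the $w_i$ equal $-2$, and
\[
  q=-(X+Y)^2-(X+Z)^2-(Y+Z)^2
\]
is definite. Thus $\varphi^*\alpha\neq0$, and Lemmas~\ref{lem:lines}
and~\ref{lem:torus} give $\varphi^*\alpha=(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Brauer}]
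It suffices to show that $\varphi^*$ is injective. Indeed,
Lemmas~\ref{lem:lines} and~\ref{lem:torus} then show that $0$ and $\alpha$
are the only classes vanishing at $O$, and
$(x,y)=(-u_1/u_3,-u_2/u_3)$ by \eqref{eqn:inverse}. We use the standard
argument with local class groups (cf.~\cite[\S1]{Gro68},
\cite[\S8.2]{CTS21}).

The partial derivatives of \eqref{eqn:w} vanish together only at
$(w_i)=\pm(1,1,1)$, and only the plus sign gives a point of $U_n$. So
$U^\circ=U_n\setminus\{O\}$ is smooth and the hypersurface $U_n$ is
normal. The tangent cone $u_1u_2+u_1u_3+u_2u_3=0$ is non-degenerate, so
$O$ is an $\mathbf{A}_1$ singularity. The strictly henselian local ring
$R$ at $O$ therefore has divisor class group $\Cl R\cong\ZZ/2\ZZ$
\cite[\S\S17, 24]{Lip69}.

Let $j\colon U^\circ\to U_n$ be the inclusion. Then $j_*\Gm=\Gm$ by
normality, while $\mathrm{R}^1j_*\Gm$ is supported at $O$ with stalk
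$\Cl R$. The Leray spectral sequence gives an exact sequence
\[
  \Pic U^\circ\to\Cl R\to\Br U_n\to\Br U^\circ .
\]
A coordinate axis is not principal on $\Spec R$: the axis is regular, so
if one equation defined it then $R$ would be regular. The first map is
therefore surjective and the last is injective. Now apply \ref{B1} to
$U^\circ$, recalling that $\varphi$ is birational.
\end{proof}

\section{Brauer--Manin obstruction}\label{sec:BM}

The facts on $p$-adic squares and Hilbert symbols used below are in
\cite[Chs.~II, III]{Ser73}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a prime $p\mid n$. Let $g$ be a quadratic non-residue modulo $p$ if
$p$ is odd, and let $g=3$ if $p=2$. In both cases
\[
  g\in\ZZ_p^*,\qquad (p+g-1)/4\in\ZZ_p,\qquad (p,g)_p=-1.
\]
We therefore obtain a point of $W_n$ by setting
\begin{align*}
  P_\infty&=\varphi(-1,-1)=\frac{3n}4(1,1,1),\\
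  P_p&=\varphi(p,g)=\frac{p+g-1}{4}\Bigl(\frac np,\frac ng,-n\Bigr),
\end{align*}
and $P_\ell=O$ for all primes $\ell\neq p$.

Let $\beta\in\Br U_n$. The invariants of a class in $\Br\QQ$ add up to
zero, so in computing $\sum_v\inv_v\beta(P_v)$ we may assume that
$\beta(O)=0$. Only $\infty$ and $p$ then contribute. By
Lemmas~\ref{lem:lines} and~\ref{lem:torus}, $\varphi^*\beta$ is $0$ or
$(x,y)$. In the first case both contributions are $0$. In the second both
are $\frac12$, because $(-1,-1)_\infty=(p,g)_p=-1$. Either way the sum is
$0$ in $\QQ/\ZZ$, so $(P_v)\in W_n^{\Br}$. \qed

\begin{remark}
Using the singular point as a local solution is only a convenience. One
may take $P_\ell=\varphi(1,1)=\frac n4(1,1,-1)$ for odd $\ell\neq p$, and
$P_2=\varphi(4,13)=(n,4n/13,-4n)$ if $p\neq2$. These points contribute
nothing, as $x$ is a square at both. Every $P_v$ is then a smooth point
and a solution of \eqref{eqn:ES} itself.
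\end{remark}

\subsection{Proof of Theorem~\ref{thm:Hilbert}}\label{sec:Hilbert}

\begin{lemma}\label{lem:good}
Let $p\nmid n$ be a prime, possibly $2$, and let $\bu\in\ZZ_p^3$ satisfy
\eqref{eqn:ES}. Then $(-u_1/u_3,-u_2/u_3)_p=1$.
\end{lemma}

\begin{proof}
By the definition of the symbol, we must find a $\QQ_p$-point on the conic
\begin{equation}\label{eqn:conic}
  u_1X^2+u_2Y^2+u_3Z^2=0.
\end{equation}
Suppose that $p$ divides some $u_i$; by symmetry, say $p\mid u_3$. Then
$1-4u_3/n$ lies in $1+4p\ZZ_p$, so it equals $c^2$ for some $c\in\ZZ_p$.
By \eqref{eqn:ES}, the point $(1/u_1:1/u_2:c/u_3)$ lies on the conic.

Otherwise all the $u_i$ are units. Then $p\neq2$, because a sum of three
$2$-adic units is a unit, whereas $4/n$ is not when $n$ is odd. At an odd
prime, the symbol of two units is $1$.
\end{proof}

By Lemma~\ref{lem:good} and Hilbert's product formula, the product in
Theorem~\ref{thm:Hilbert} equals $(-u_1/u_3,-u_2/u_3)_\infty$. This is $-1$
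exactly when the form in \eqref{eqn:conic} is definite. As $4/n>0$, that
happens exactly when all the $u_i$ are positive. \qed

\subsection{Proof of Theorem~\ref{thm:BM}}

Non-emptiness is Theorem~\ref{thm:main}. Now take $\varphi(-1,-1)$ at the
real place and $O$ at every prime. This point of $W_n$ pairs to $\frac12$
with the class $\alpha$ of Proposition~\ref{prop:conic}, so it is not in
$W_n^{\Br}$. \qed

\begin{remark}
Although \cite[Thm.~1.8]{BL20} is stated for all $n\in\NN$, the hypothesis
$n\geq2$ is needed. A point of $U_1$ with a zero coordinate lies on an
axis, where $\alpha$ vanishes. So by \eqref{eqn:inverse} and
Lemma~\ref{lem:good}, $\alpha$ vanishes on $\sU_1(\ZZ_p)$ for every $p$.
It has invariant $\frac12$ on $U_1(\RR)_+$, whence $W_1^{\Br}=\emptyset$.
\end{remark}

\appendix
\section{Comparison with earlier work}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of
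\cite{BL20}. From that paper we have taken the formulation of the problem,
the torus, the quaternion class, and the idea of adjusting the invariant at
a prime dividing $n$. The relation $x+y=1-4u_3/n$, which underlies both
\eqref{eqn:inverse} and Lemma~\ref{lem:good}, is a form of
\cite[(2.5)]{BL20}. The proofs differ in three places.

\begin{enumerate}[label=(\roman*)]
\item To control all Brauer classes, \cite[\S2]{BL20} desingularises
$U_n$, computes the units and Picard group, and applies the
Hochschild--Serre spectral sequence. It then determines the geometric
Brauer group as a Galois module, using the known Brauer group of a torus
and purity. We use Lemmas~\ref{lem:lines} and~\ref{lem:torus}, whose only
inputs are \ref{B1} and the one-variable statement \ref{B2}.

\item To extend the quaternion class to $U_n$, \cite{BL20} computes
residues and proves a theorem on rational singularities. (It is noted in
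\cite[Rem.~2.11]{BL20} that one can avoid the latter by defining the
obstruction on the desingularisation.) Our proof of
Theorem~\ref{thm:main} does not need the class to extend. Where the
extension is needed, it comes from the determinant in
Proposition~\ref{prop:conic}.

\item The local analysis in \cite[\S3]{BL20} takes seven lemmas, which
involve Hensel lifting, continuity of the invariants and a table of
residues modulo $8$. These are replaced by the two points in
\S\ref{sec:main} and, for Theorem~\ref{thm:Hilbert}, by
Lemma~\ref{lem:good}.
\end{enumerate}

We claim no novelty for the statement of Lemma~\ref{lem:torus}. Brauer
groups of split tori are well understood (see \cite{Mag78,GP08}), and we
included a direct proof so as not to depend on that theory. The matrix of
$q$ comes from the classical symmetric determinantal equation of Cayley's
cubic by changing the signs off the diagonal. Finally, Alfaraj
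\cite{Alf25} has computed Brauer groups of related surfaces, the
complements of singular hyperplane sections in smooth cubics, by means of
Gysin sequences.

\end{document}
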